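\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\SF}{\operatorname{SF}}
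\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathbf V}
\newcommand{\HH}{\mathbf H}
\newcommand{\EE}{\mathbf E}
\newcommand{\NN}{\mathsf N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\no}[1]{{:}#1{:}}

\title[DS reduction commutes with BRST reduction]
{Duflo--Serganova reduction commutes with\\
relative BRST reduction of free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arakawa, Dai and Song showed that the Duflo--Serganova functor cancels a
common bosonic and fermionic summand in their chiral differential
operators on invariant rings, provided that the generic orbits in the
remaining bosonic representation are free and closed. We prove a
cancellation theorem with no hypothesis on orbits. The functor commutes
with relative BRST cohomology for every reductive group, every
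anomaly-free system of symplectic bosons and free fermions, and every odd
flavor symmetry with semisimple square. In the original setting we also
compute the Duflo--Serganova cohomology degree by degree. It is
concentrated in degree zero if and only if the Lie algebra of the generic
stabilizer acts trivially on the cancelled summand.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $x$ be an odd element of a Lie superalgebra. When $[x,x]=0$, Duflo
and Serganova \cite{DS} attached to each module $M$ the cohomology
$\DS_x(M)$ of the operator $x$. The definition extends to any $x$ whose
square acts semisimply, by taking the cohomology of $x$ on $\ker x^2$; see
\cite{Sh}. Gorelik and Serganova \cite{GS} introduced the functor for
vertex superalgebras. There $x$ is the zero mode of an odd current, and
its cohomology inherits the vertex algebra products.

Let $G$ be a connected complex reductive group with Lie algebra $\g$ and
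Killing form $\kappa_\g$. Let $W_0,W_1$ be $G$-modules, always
finite-dimensional and rational, such that
\begin{equation}\label{eq:level}
\tr_{W_0}(\xi\eta)-\tr_{W_1}(\xi\eta)=\kappa_\g(\xi,\eta)
\qquad(\xi,\eta\in\g).
\end{equation}
The $\beta\gamma$--$bc$ system of $(W_0,W_1)$ then has a relative BRST
cohomology $\HH_G(W_0,W_1)=\bigoplus_q\HH^q_G(W_0,W_1)$. Arakawa, Dai and
Song \cite{ADS1} introduced its degree-zero part $\V_G(W_0,W_1)$ as an
algebra of chiral differential operators on $\OO(W_0)^G$. Given a third
module $W_2$ with dual bases $\{t_i\},\{t^i\}$, put
\[
W_0'=W_0\oplus W_2,\qquad W_1'=W_1\oplus W_2,\qquad
j=\sum_i\no{\beta^{t_i}c^{t^i}},\qquad \delta=j_{(0)}.
\]
The differential $\delta$ raises by one the degree $p$ that counts
additional $c$ fields minus additional $b$ fields. The cancellation
theorem \cite[Theorem 1.1]{ADS2} states that
\begin{equation}\label{eq:ADS}
H^0_\delta\bigl(\V_G(W_0',W_1')\bigr)\cong\V_G(W_0,W_1),
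\qquad
H^p_\delta\bigl(\V_G(W_0',W_1')\bigr)=0\quad(p\ne0),
\end{equation}
under two further assumptions: $\tr_{W_0}=\tr_{W_1}$ on $\g$, and $G$ acts
freely, with orbits closed in $W_0$, on a nonempty open subset of $W_0$.
The second assumption forces the BRST cohomology into degree zero, which
is what makes the proof work. It excludes, for example, the adjoint
representation.

We show that cancellation needs neither assumption once all BRST degrees
are retained. It also holds for more general groups, matter and odd
elements. A \emph{symplectic $G$-supermodule} is a $G$-module
$R=R_{\bar0}\oplus R_{\bar1}$ with an even nondegenerate invariant form
that is skew on $R_{\bar0}$ and symmetric on $R_{\bar1}$. We call $R$
\emph{anomaly-free} if
\begin{equation}\label{eq:anomaly}
\tfrac12\str_R(\xi\eta)=\kappa_\g(\xi,\eta)\qquad(\xi,\eta\in\g).
\end{equation}
Its free field algebra $\A(R)$ then has a relative BRST cohomology
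$\HH_G(R)$. The case above is $R=T^*W_0\oplus\Pi T^*W_1$. We write
$\osp(R)$ for the Lie superalgebra preserving the form.

\begin{theorem}[Cancellation]\label{thm:main}
Let $G$ be a complex reductive group, not necessarily connected, and let
$R$ be an anomaly-free symplectic $G$-supermodule. Let $x\in\osp(R)$ be an
odd element that commutes with $G$ and has semisimple square. Then
$R_x=\DS_x(R)$ is anomaly-free, and there is an isomorphism of conformal
vertex superalgebras
\begin{equation}\label{eq:main}
\DS_x\bigl(\HH_G(R)\bigr)\cong\HH_G(R_x).
\end{equation}
For all $W_0,W_1$ satisfying \eqref{eq:level} and all $W_2$, it restricts
to isomorphisms
\begin{equation}\label{eq:graded}
\bigoplus_{p+q=n}H^p_\delta\bigl(\HH^q_G(W_0',W_1')\bigr)
\cong\HH^n_G(W_0,W_1)\qquad(n\in\Z).
\end{equation}
\end{theorem}

The construction of $\HH_G(R)$ is reviewed in Section~\ref{sec:brst}, and
Section~\ref{sec:proof} contains the proof. Our second result identifies
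each summand of \eqref{eq:graded}. The summands with $q=0$ give the DS
cohomology of $\V_G(W_0',W_1')$ in every case.

\begin{theorem}\label{thm:bigraded}
Let $G$ be connected, let $W_0,W_1$ satisfy \eqref{eq:level}, and let
$W_2$ be any $G$-module. Let $K$ be the identity component of the kernel
of $G\to GL(W_2)$, and write $\g=\kk\oplus\lf$ as a sum of ideals, with
$\kk=\operatorname{Lie}K$ and $\lf=\kk^\perp$ for the invariant form fixed
in Section~\ref{sec:brst}. There are isomorphisms
\begin{equation}\label{eq:bigraded}
H^p_\delta\bigl(\HH^q_G(W_0',W_1')\bigr)\cong
H^{\frac\infty2+p}\bigl(\widehat{\lf},\lf;\HH^q_K(W_0,W_1)\bigr)
\qquad(p,q\in\Z)
\end{equation}
that together preserve products and conformal vectors. If $\g$ acts
faithfully on $W_2$, then $\HH_G(W_0',W_1')=\V_G(W_0',W_1')$ and
\begin{equation}\label{eq:faithful}
H^p_\delta\bigl(\V_G(W_0',W_1')\bigr)\cong\HH^p_G(W_0,W_1)
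\qquad(p\in\Z).
\end{equation}
\end{theorem}

We can now give the exact range of validity of \eqref{eq:ADS}. For
$v\in W_0$, let $\g_v$ be the Lie algebra of the stabilizer $G_v$.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:bigraded}, the following are
equivalent:
\begin{enumerate}
\item $\g_v$ acts trivially on $W_2$ for generic $v\in W_0$;
\item the conclusion \eqref{eq:ADS} holds;
\item $H^2_\delta\bigl(\V_G(W_0',W_1')\bigr)=0$.
\end{enumerate}
When they hold, the isomorphism in \eqref{eq:ADS} can be chosen to
preserve conformal vectors and to commute with all automorphisms of the
data $(G,W_0,W_1,W_2)$.
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{ADS2} give $\g_v=0$, so that theorem
is a special case. Along the way we obtain a sharp form of the vanishing
theorem of \cite{ADS1}, which assumes free closed orbits.

\begin{corollary}\label{cor:vanishing}
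Let $G$ be connected and let $W_0,W_1$ satisfy \eqref{eq:level}. If the
generic stabilizer of $W_0$ is finite, then $\HH^q_G(W_0,W_1)=0$ for all
$q\ne0$. Otherwise $\HH^2_G(W_0,W_1)\ne0$.
\end{corollary}

As an example, take $W_0=\g$ and $W_1=0$. Then $\HH_G(\g,0)$ is the chiral
algebra of $\mathcal N=4$ super Yang--Mills theory \cite{BLLPRR}. By
\eqref{eq:faithful} it is the DS reduction of $\V_G(\g\oplus W_2,W_2)$ for
every faithful $W_2$, and the DS degree becomes the ghost number. For
$G=GL_n$ and $W_2=\C^n$, the latter algebra is built from the fields used
for the Hilbert scheme of points in \cite{AKM}.

A second application concerns the orthogonal family of
\cite[Corollary 1.3]{ADS2}, where ranks $r\le N-3$ were treated. We use
the normalizations of the level and of the rank from that paper.

\begin{corollary}\label{cor:so}
Let $n\geq5$, $N\geq3$ and $M-N=n-2$, and let $V$ be the standard
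$O_n$-module. If $x\in\osp_{2N|2M}$ is a self-commuting odd element of
rank $r$, where $0\le r\le N$, then
\[
\DS_x\bigl(L_n(\osp_{2N|2M})\bigr)\cong
\HH_{O_n}\bigl(V^{\oplus(M-r)},V^{\oplus(N-r)}\bigr).
\]
For $r=N$ this algebra is not generated by its weight-one subspace, so the
reduction of maximal rank is not an affine vertex algebra.
\end{corollary}

The proofs draw on several earlier ideas. The double complex of $\delta$
and the BRST differential, and the exactness of the additional currents
and conformal vector, are from \cite{ADS2}. Without a vanishing theorem,
this double complex gives only a spectral sequence. We show that it
degenerates, with no extension problem, using the K\"ahler identities and
formality theorem of Beem and Garner \cite{BG}, which build on
\cite{FGZ,DGMS}. Proposition~\ref{prop:kahler} is a free field version of
their result, and we include a direct proof. The remaining step uses a
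chiral analogue of Kalkman's change of variables in equivariant cohomology
\cite{Ka}.

For Theorems~\ref{thm:bigraded} and~\ref{thm:sharp} we follow \cite{ADS1}
in detecting vanishing on an open subset of $W_0$. The new points are that
\eqref{eq:level} alone supplies a suitable open subset, through a variant
of the trace argument of Andreev, Vinberg and \`Elashvili \cite{AVE}; that
vanishing can be proved for one ideal of $\g$ at a time; and that an
explicit cocycle gives the converse. For quivers, a vanishing theorem in
negative degrees under a jet-flatness hypothesis appears in \cite{CSYZ}.
These two theorems use the polarization $R_{\bar0}=T^*W_0$, and we do not
claim them for general $R$.

\section{Relative BRST reduction}\label{sec:brst}
Let $G$ and $R$ be as in Theorem~\ref{thm:main}, and let $\omega$ be the
form on $R$. Brackets denote supercommutators. The algebra $\A(R)$ is
generated by fields $\phi^u(z)=\sum_{r\in\frac12+\Z}\phi^u_rz^{-r-1/2}$ of
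the same parity as $u\in R$, with
$[\phi^u_r,\phi^v_s]=\omega(u,v)\delta_{r+s,0}$. Each $a\in\osp(R)$ has a
quadratic current $J^a(z)=\sum_nJ^a_nz^{-n-1}$, and
\[
[J^a_n,\phi^u_r]=\phi^{au}_{n+r},\qquad
[J^a_m,J^{a'}_n]=J^{[a,a']}_{m+n}-\tfrac m2\str_R(aa')\delta_{m+n,0}.
\]
For $R=T^*W_0\oplus\Pi T^*W_1$ we have
$\A(R)=\mathcal S(W_0)\otimes\mathcal E(W_1)$. Its generators satisfy
$\beta^{v_i}(z)\gamma^{v^k}(w)\sim\delta_{ik}/(z-w)$ and
$b^{w_s}(z)c^{w^t}(w)\sim\delta_{st}/(z-w)$ in dual bases, and
$J^\xi=-\sum_i\no{\beta^{\xi v_i}\gamma^{v^i}}
+\sum_s\no{b^{\xi w_s}c^{w^s}}$.

Fix a maximal compact subgroup $G_c\subset G$ and a $G$-invariant
symmetric form $\langle\,,\rangle$ on $\g$ that is positive definite on
$\g_c=\operatorname{Lie}G_c$. Let $\{u_\alpha\}$ be an orthonormal basis
of $\g_c$ and put $J^\alpha=J^{u_\alpha}$. The structure constants
$f_{\alpha\mu\nu}=\langle[u_\alpha,u_\mu],u_\nu\rangle$ are real and
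totally antisymmetric. The ghosts $B^\alpha(z)=\sum B^\alpha_nz^{-n-1}$
and $C^\alpha(z)=\sum C^\alpha_nz^{-n}$ are odd, have ghost numbers $-1$
and $1$, and satisfy $[B^\alpha_m,C^\mu_n]=\delta_{\alpha\mu}\delta_{m+n,0}$.
By \eqref{eq:anomaly}, the zero mode $D$ of
\[
Q=\sum\no{J^\alpha C^\alpha}
-\tfrac12\sum f_{\alpha\mu\nu}\no{C^\alpha C^\mu B^\nu}
\]
squares to zero. Let $\SF(\g)$ be the subalgebra generated by
$\eta^{+\alpha}=\partial C^\alpha$ and $\eta^{-\alpha}=B^\alpha$, and set
\[
\CC=\CC(R)=\bigl(\A(R)\otimes\SF(\g)\bigr)^G,\qquad \HH_G(R)=H(\CC,D).
\]
The conformal vector $L$ is the sum of $-\sum\no{B^\alpha\partial C^\alpha}$
and the standard vector giving weight $1/2$ to every $\phi^u$. It is
$D$-closed. The weight spaces of $\CC$ are finite-dimensional, and the one
of weight zero is $\C\vac$. On $\CC$ the ghost zero modes drop out, and
\begin{equation}\label{eq:D}
D=\sum_{n\ne0}\frac1n\,\eta^{+\alpha}_{-n}J^\alpha_n
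-\frac12\sum_{m,n,m+n\ne0}\frac{f_{\alpha\mu\nu}}{mn}\,
\eta^{+\alpha}_{-m}\eta^{+\mu}_{-n}\eta^{-\nu}_{m+n},
\end{equation}
with summation over Greek indices. The three factors of each cubic term
anticommute.

The group $SL_2$ acts on $\SF(\g)$ by automorphisms, with
$(\eta^+,\eta^-)$ as its standard representation. This action commutes
with $G$ and fixes $L$. Let $w\in SL_2$ send $\eta^\pm$ to $\pm\eta^\mp$.
Then $D'=wDw^{-1}$ is a square-zero derivation of $\CC$ of ghost number
$-1$, and $D'L=0$. It is the second differential of \cite{BLLPRR}.

Choose an even $G_c$-invariant antilinear map $\sigma$ of $R$, with
$\sigma^2=-1$ on $R_{\bar0}$ and $\sigma^2=1$ on $R_{\bar1}$, such that
$\omega(\sigma u,v)$ is Hermitian and positive definite. The Fock space
$\A(R)\otimes\SF(\g)$ has a positive definite $G_c$-invariant Hermitian
form for which
\[
(\phi^u_{-r})^\dagger=\phi^{\sigma u}_r,\qquad
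(\eta^{\pm\alpha}_{-n})^\dagger=\pm\eta^{\mp\alpha}_n\qquad(r,n>0).
\]
Let $\NN$ count the creation modes of the ghosts and of the even matter
fields; the odd matter fields are not counted. For $n>0$, the operator
$J_{\pm n}^\alpha$ changes $\NN$ by $0$ or $\mp2$. Hence \eqref{eq:D}
gives $D=D_++D_-$ and $D'=D'_++D'_-$, where the subscript $\pm$ indicates
$\NN$-degree $\pm1$. Put $\square=[D_+,D_+^\dagger]$.

\begin{proposition}[cf.\ \cite{BG}]\label{prop:kahler}
On $\CC$ we have
\begin{equation}\label{eq:kahler}
[D,D']=0,\qquad[D^\dagger,D']=0,\qquad
[D,D^\dagger]=[D',D'^\dagger]=2\square.
\end{equation}
Moreover, $D(\ker D')\subset\im D'$, and the complex $(\im D',D)$ is
acyclic.
\end{proposition}

\begin{proof}
The raising operator of $\mathfrak{sl}_2$ replaces $\eta^-$ by $\eta^+$.
Its commutator with $D$ is therefore a multiple of
\[
\sum_{\substack{l+m+n=0\\ lmn\ne0}}\frac1{mn}\,
f_{\alpha\mu\nu}\,\eta^{+\alpha}_m\eta^{+\mu}_n\eta^{+\nu}_l .
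\]
This vanishes, because $f_{\alpha\mu\nu}\eta^{+\alpha}_m\eta^{+\mu}_n
\eta^{+\nu}_l$ is symmetric in $l,m,n$ and
$\frac1{mn}+\frac1{nl}+\frac1{lm}=0$. Thus $D$ is a highest weight vector
of weight one, and $D+D'$ is $SL_2$-conjugate to $D$. So $(D+D')^2=0$,
which gives $[D,D']=0$.

For an operator $X$ put $X^*=i^{-\NN}X^\dagger i^{\NN}$. For modes of
either sign,
\[
(\phi^u_r)^*=i\phi^{\sigma u}_{-r}\ \ (u\text{ even}),\qquad
(\phi^u_r)^*=\phi^{\sigma u}_{-r}\ \ (u\text{ odd}),\qquad
(\eta^{\pm\alpha}_n)^*=i\,w\eta^{\pm\alpha}_{-n}w^{-1}.
\]
Apply $*$ to $[J^\alpha_n,\phi^u_r]=\phi^{u_\alpha u}_{n+r}$. Since
$u_\alpha$ commutes with $\sigma$, the operator
$(J^\alpha_n)^*+J^\alpha_{-n}$ commutes with all modes and is a scalar. For
$n\ne0$ it changes the weight, so it is zero. Substituting in \eqref{eq:D}
gives $D^*=iD'$; in the cubic term, the factor $i^3$ is multiplied by the
sign from reversing three odd operators. Hence $D^\dagger=D'_--D'_+$, that
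is,
\[
D_+^\dagger=D'_-,\qquad D_-^\dagger=-D'_+,\qquad D'^\dagger=D_+-D_- .
\]
Separating $\NN$-degrees in $D^2=D'^2=[D,D']=0$ gives
\[
D_\pm^2=D_\pm'^2=[D_\pm,D'_\pm]=0,\qquad
\square=[D_+,D'_-]=-[D_-,D'_+].
\]
Expanding the brackets now yields \eqref{eq:kahler}.

By Hodge theory on each weight space, $\ker D'=\ker\square\oplus\im D'$
and $D$ vanishes on $\ker\square$. Since $[D,D']=0$, it follows that
$D(\ker D')\subset\im D'$. The subspace $\im D'$ is stable under $D$ and
$D^\dagger$, and $[D,D^\dagger]=2\square$ is invertible on it. It is
therefore acyclic.
\end{proof}

We also need a standard consequence of the theory of invariant forms.

\begin{lemma}\label{lem:simple}
Start from $\CC$ and take cohomology finitely many times, each time with
respect to a square-zero odd derivation that kills the conformal vector.
The resulting vertex superalgebra is simple.
\end{lemma}

\begin{proof}
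For $u,v$ of weight $\Delta$, define $(u|v)\in\C$ by
\begin{equation}\label{eq:form}
(u|v)\vac=\sum_{k\geq0}\frac1{k!}(L_1^ku)_{(2\Delta-k-1)}v .
\end{equation}
On $\A(R)\otimes\SF(\g)$ this is, up to a nonzero factor on each weight
space, the invariant bilinear form of \cite{Li}; see also
\cite[Section 2.1]{BG}. It pairs creation with annihilation modes and is
nondegenerate. It is $G$-invariant, so it remains nondegenerate on $\CC$.
A derivation $d$ as in the statement commutes with $L_0$ and $L_1$ and
kills $\vac$, so $(du|v)=\pm(u|dv)$. Hence \eqref{eq:form} is again
nondegenerate on the cohomology of $d$, whose weight-zero space is
$\C\vac$. By induction this holds for the final algebra. Every ideal is
graded by $L_0$, and \eqref{eq:form} shows that a nonzero one contains
$\vac$.
\end{proof}

\section{Proof of the cancellation theorem}\label{sec:proof}
Put $h=x^2$ and $\delta=J^x_0$. The current $J^x$ has regular OPE with the
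gauge currents. So it is a cocycle, and $\delta$ anticommutes with $D$.
Since $\delta$ commutes with $w$, it anticommutes with $D'$ as well. The
operator $\delta^2=J^h_0$ is semisimple, and we write $\CC^h$ for its
kernel in $\CC(R)$. We identify both sides of \eqref{eq:main} with
$H(\CC^h,D+\delta)$.

\medskip
\noindent\emph{Step 1: the left-hand side.}
Let $Z$ and $I$ be the kernel and image of $D'$ on $\CC^h$. Then $Z$ is a
vertex subalgebra containing $L$, and $I$ is an ideal of $Z$. Both are
stable under $D$ and $\delta$. By Proposition~\ref{prop:kahler}, $D$
vanishes on $Z/I$, and both $I$ and $\CC^h/Z\cong I$ are $D$-acyclic.
Therefore the maps
\begin{equation}\label{eq:zigzag}
\CC^h\longleftarrow Z\longrightarrow Z/I
\end{equation}
are quasi-isomorphisms for $D$. They commute with $\delta$, and so
identify $Z/I$ with $\HH_G(R)^h$ as a vertex algebra with the differential
$\delta$.

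The spaces $I$ and $\CC^h/Z$ are also acyclic for $D+\delta$. Indeed, the
component of highest ghost number of a $(D+\delta)$-cocycle is $D$-closed.
It has the form $Dy$, and subtracting $(D+\delta)y$ lowers the highest
ghost number. The process ends because the ghost number is bounded in each
weight. Hence \eqref{eq:zigzag} gives an isomorphism of conformal vertex
superalgebras
\begin{equation}\label{eq:step1}
H(\CC^h,D+\delta)\cong H(Z/I,\delta)\cong\DS_x\bigl(\HH_G(R)\bigr).
\end{equation}

\medskip
\noindent\emph{Step 2: a normal form for $x$.}
We claim that $R=R_x\oplus P\oplus P'$, where the three summands are
graded and stable under $G$ and $x$, the operator $x$ is zero on $R_x$,
the summands $P,P'$ are isotropic and orthogonal to $R_x$, and
$x\colon P_{\bar0}\to P_{\bar1}$ is bijective.

The eigenspaces of $h$ with eigenvalues $\pm\lambda\ne0$ are isotropic and
dual to each other. Put one of each pair in $P$ and the other in $P'$. It
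remains to treat $\ker h$, so suppose $x^2=0$. Then
$\ker x=(\im x)^\perp$. Identify $R_x$ with a graded $G$-stable complement
of $\im x$ in $\ker x$. The subspace $\im x$ is Lagrangian in $R_x^\perp$.
As $G$ is reductive, it has a graded $G$-stable Lagrangian complement $T$,
and $x\colon T\to\im x$ is bijective. The subspaces
$P=T_{\bar0}\oplus xT_{\bar0}$ and $P'=T_{\bar1}\oplus xT_{\bar1}$ have the
required properties.

Set $W_2=P'_{\bar0}$. Then $P\oplus P'\cong T^*W_2\oplus\Pi T^*W_2$, with
$P$ corresponding to the fields $\gamma,c$, and
\[
J^x=\sum_i\no{\beta^{t_i}c^{t^i}}+\sum_i\no{b^{kt_i}\gamma^{t^i}}
\qquad\text{for some }k\in\operatorname{End}_G(W_2).
\]
The case of \eqref{eq:graded} is $k=0$. The summand $P\oplus P'$
contributes zero to \eqref{eq:anomaly}, so $R_x$ is anomaly-free.

On the additional fields, $\delta\gamma=c$ and $\delta b=\beta$, while
$\delta c$ and $\delta\beta$ are linear in $\gamma$ and $b$ respectively.
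View $\A(P\oplus P')$ as the symmetric superalgebra on its creation modes.
Let $\epsilon$ be the odd derivation of this algebra with $c\mapsto\gamma$,
$\beta\mapsto b$ and $\gamma,b\mapsto0$. It commutes with $G$, and
$[\delta,\epsilon]$ is the polynomial degree. In particular $\epsilon$
commutes with $\delta^2$. It follows that the inclusion
$\CC(R_x)\subset\CC^h$ induces an isomorphism
\begin{equation}\label{eq:contract}
\CC(R_x)\cong H(\CC^h,\delta).
\end{equation}

\medskip
\noindent\emph{Step 3: the right-hand side.}
The inclusion just used does not commute with $D$, so we correct it. Put
\[
\iota^\alpha=\sum_i\no{b^{u_\alpha t_i}\gamma^{t^i}},\qquad
\Gamma=\tfrac12\sum_i\bigl(\no{b^{t_i}\partial\gamma^{t^i}}
-\no{(\partial b^{t_i})\gamma^{t^i}}\bigr).
\]
Let $J^\alpha_{\rm add}$ and $L_{\rm add}$ be the contributions of
$P\oplus P'$ to $J^\alpha$ and $L$. We have
$J^\mu_0\iota^\alpha=\sum_\nu f_{\mu\alpha\nu}\iota^\nu$ and
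$J^\alpha_1\Gamma=-\iota^\alpha$, and all other nonnegative gauge modes
kill these vectors. Therefore
\begin{equation}\label{eq:iota}
\delta\iota^\alpha=-J^\alpha_{\rm add},\quad
\delta\Gamma=L_{\rm add},\quad
D\iota^\alpha=\sum f_{\mu\alpha\nu}C^\mu\iota^\nu,\quad
D\Gamma=\sum\iota^\alpha\partial C^\alpha .
\end{equation}
In particular $\delta^2$ kills $\iota^\alpha$ and $\Gamma$.

The odd fields $\iota^\alpha$ have regular OPEs with one another, with the
ghosts, and with $\A(R_x)$. So there is a $G$-equivariant vertex algebra
homomorphism $\Phi$ that fixes $\A(R_x)$ and the $C^\alpha$ and satisfies
\[
\Phi(B^\alpha)=B^\alpha+\iota^\alpha .
\]
Since $DB^\alpha=J^\alpha+\sum f_{\mu\alpha\nu}C^\mu B^\nu$, equation
\eqref{eq:iota} gives
\[
(D+\delta)\Phi(B^\alpha)
=J^\alpha-J^\alpha_{\rm add}+\sum f_{\mu\alpha\nu}C^\mu(B^\nu+\iota^\nu)
=\Phi(DB^\alpha).
\]
The identity $(D+\delta)\Phi=\Phi D$ is clear on the other generators.
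Thus $\Phi$ restricts to a morphism of differential vertex algebras
\[
\Phi\colon\bigl(\CC(R_x),D\bigr)\longrightarrow(\CC^h,D+\delta).
\]
Filter both sides by the subspaces of ghost number at least $q$. These
filtrations are finite in each weight. The associated graded differentials
are $0$ and $\delta$, and the associated graded map of $\Phi$ is the
inclusion. By \eqref{eq:contract}, $\Phi$ is a quasi-isomorphism. It
preserves the class of the conformal vector, because \eqref{eq:iota} gives
\begin{equation}\label{eq:L}
L_R-\Phi(L_{R_x})=L_{\rm add}+\sum\iota^\alpha\partial C^\alpha
=(D+\delta)\Gamma .
\end{equation}
Together with \eqref{eq:step1}, this proves \eqref{eq:main}.

If $k=0$, the maps \eqref{eq:zigzag} preserve both $p$ and the ghost
number $q$. The map $\Phi$ takes ghost number to $p+q$, since
$\iota^\alpha$ has $p=-1$. This proves \eqref{eq:graded} and completes the
proof of Theorem~\ref{thm:main}.

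\medskip
A vector of $\A(R_x)^G$ annihilated by $t\g[t]$ is fixed by $\Phi$ and is
closed under $D$, $D'$ and $\delta$. Its two classes therefore correspond
under \eqref{eq:main}. In particular, the isomorphism matches the residual
flavor currents.

\section{Generic stabilizers and BRST vanishing}\label{sec:vanishing}
In this section $G$ is connected and $W_0,W_1$ satisfy \eqref{eq:level}.
Let $K\subset G$ be any connected closed normal subgroup, and put
$\kk=\operatorname{Lie}K$ and $\lf=\kk^\perp$. Both ideals are spanned by
their intersections with $\g_c$, and we adapt $\{u_\alpha\}$ to
$\g=\kk\oplus\lf$. Write $\pr_\lf$ for the projection onto $\lf$.

The complex $\CC$ of $(W_0,W_1)$ is bigraded by the ghost numbers $p$ of
$\lf$ and $q$ of $\kk$, and $D=D_\lf+D_\kk$ accordingly. Set
\[
\EE^{p,q}(W_0,W_1)=H^p\bigl(H^q(\CC,D_\kk),D_\lf\bigr)
=H^{\frac\infty2+p}\bigl(\widehat\lf,\lf;\HH^q_K(W_0,W_1)\bigr).
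\]
The second equality holds because taking $\lf$-invariants is exact here.

\begin{lemma}\label{lem:stab}
There is a nonzero semi-invariant $f\in\OO(W_0)$ such that, for $v$ in
$U=\{f\ne0\}$, the dimensions of $\g_v$ and $\g_v\cap\kk$ are constant and
the identity component $G_v^\circ$ is a torus acting trivially on $W_1$.
\end{lemma}

\begin{proof}
Let $G'=[G,G]$. We first show that generic $G'$-orbits in $W_0$ are
closed. By Luna's slice theorem \cite{Lu}, \cite[Section 6]{PV}, there are
a reductive subgroup $H\subset G'$ and an $H$-module $Y$ with
$\OO(Y)^H=\C$ such that the general fiber of $W_0\to W_0/\!/G'$ is
$G'\times^HY$. Moreover, as an $H$-module, $W_0$ is the sum of $\g'/\h$,
$Y$ and a trivial module. The group $G'$ has no nontrivial characters, so
its invariant rational functions are ratios of invariant polynomials. By
Rosenlicht's theorem, a general fiber then contains an orbit of full
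dimension \cite[Sections 2--3]{PV}. Hence $\h y=Y$ for some $y\in Y$.

Suppose $Y\ne0$. The stabilizer in $H$ of the line $\C y$ maps onto
$\C^\times$, so some rational cocharacter $\xi\in\h$ satisfies $\xi y=y$.
The surjection $\h\to Y$, $\eta\mapsto\eta y$, intertwines $\ad\xi$ with
$\xi-1$. All eigenvalues are rational, so
\[
\tr_Y(\xi-1)^2\le\tr_\h(\ad\xi)^2 .
\]
The trace of $\xi$ vanishes on $W_0$, $\g'$ and $\h$, hence on $Y$. By
\eqref{eq:level} and the decomposition of $W_0$, we have
$\tr_Y\xi^2=\tr_\h(\ad\xi)^2+\tr_{W_1}\xi^2$. The inequality becomes
$\tr_{W_1}\xi^2+\dim Y\le0$, which is impossible. Thus $Y=0$.

Choose a proper closed $G$-stable subset of $W_0$ outside which the
$G'$-orbits are closed and the dimensions of $\g_v$ and $\g_v\cap\kk$ are
minimal. Invariants separate disjoint closed stable subsets, so some
nonzero $G'$-invariant vanishes on this subset. The torus $G/G'$ acts on
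the space of such invariants, and we take $f$ to be a weight vector.

Let $v\in U$. The stabilizer $G'_v$ is reductive, and $G_v/G'_v$ embeds in
a torus, so $G_v$ is reductive. Since $\dim\g_v$ is constant on $U$, each
$\xi\in\g_v$ extends to a local section $\xi(v')\in\g_{v'}$.
Differentiating $\xi(v')v'=0$ at $v$ shows that $\xi W_0\subset\g v$. If
$\xi$ is a cocharacter of $G_v$, it follows that
$\tr_{W_0}\xi^2=\tr_{\g/\g_v}(\ad\xi)^2$, and \eqref{eq:level} gives
\[
\tr_{W_1}\xi^2+\tr_{\g_v}(\ad\xi)^2=0 .
\]
Both terms are sums of squares of integers, so both vanish. Hence a
maximal torus of $G_v^\circ$ is central and acts trivially on $W_1$. The
lemma follows.
\end{proof}

In particular, the inclusion $\g_v\subset\kk$ holds either at every point
of $U$ or at none. From now on we index the bosonic modes by integers:
$\gamma^i(z)=\sum\gamma^i_nz^{-n}$ and
$\beta_i(z)=\sum\beta_{i,n}z^{-n-1}$.

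\begin{proposition}\label{prop:vanishing}
If $\g_v\subset\kk$ for generic $v\in W_0$, then $\EE^{p,q}(W_0,W_1)=0$
for all $p\ne0$ and all $q$.
\end{proposition}

\begin{proof}
Let $\mathcal S_U$ be the algebra of chiral differential operators on $U$
\cite{MSV}. As a vector space it is
$\OO(U)[\gamma^i_{-n},\beta_{i,-n}:n>0]$. The modes $\gamma_0$ and
$\beta_0$ act on $\OO(U)$ by multiplication and differentiation, and the
field of $g\in\OO(U)$ is the Taylor expansion of $g(\gamma(z))$ about
$\gamma_0$. Define $\CC_U$ and $\EE_U$ by replacing $\mathcal S(W_0)$ with
$\mathcal S_U$.

Define the \emph{shifted weight} by giving $\gamma$ weight $0$ and $\beta$
weight $1$, and leaving the other weights unchanged. The differentials
preserve it. The part of $\CC_U$ of shifted weight zero is $\OO(U)^G$, in
bidegree $(0,0)$, so the vacuum class in $\EE_U$ is nonzero. The algebra
$\EE$ is simple by Lemma~\ref{lem:simple}. Hence the homomorphism
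$\EE\to\EE_U$ is injective, and it suffices to treat $\EE_U$.

The bundle map $U\times\g\to TU$, $(v,\xi)\mapsto\xi v$, has constant rank,
and its kernel lies in $U\times\kk$. Since $U$ is affine and $G$ is
reductive, there is an equivariant $\lf$-valued one-form $\theta$ on $U$
with $\theta_v(\xi v)=\pr_\lf\xi$. For the rest of the proof, $\alpha$ and
$\mu$ index the basis of $\lf$. Put
\[
A^\alpha(z)=-\sum_i\theta^\alpha_i(\gamma(z))\,\partial\gamma^i(z)
=\sum_nA^\alpha_nz^{-n-1},\qquad
s=\sum_\alpha\sum_{n\ne0}B^\alpha_nA^\alpha_{-n}.
\]
For $\xi\in\kk$, equivariance gives $J^\xi_0A^\alpha=0$. Also
$J^\xi_1A^\alpha=\theta^\alpha(\xi\gamma)=0$, and the higher modes kill
$A^\alpha$ for reasons of weight. Thus $s$ is an operator on $\CC_U$ of
bidegree $(-1,0)$ that anticommutes with $D_\kk$. It follows that
$S=[D_\lf,s]$ commutes with both differentials and acts by zero on
$\EE_U$.

Introduce an auxiliary grading in which $\beta_n,B_n$ have degree $1$ and
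$\gamma_n,C_n$ have degree $-1$ for $n\ne0$, while $\OO(U)$, $\beta_0$ and
the odd matter modes have degree zero. It is bounded in each shifted
weight. Put
\[
P^\alpha_n=-\sum_i(u_\alpha\gamma_0)^i\beta_{i,n},\qquad
Y^\alpha_n=-\sum_i\theta^\alpha_i(\gamma_0)\gamma^i_n\qquad(n\ne0).
\]
Then $[P^\alpha_m,Y^\mu_n]=\delta_{\alpha\mu}\delta_{m+n,0}$ and
$[P^\alpha_m,P^\mu_n]=[Y^\alpha_m,Y^\mu_n]=0$. Modulo terms of negative
auxiliary degree,
\[
D_\lf\equiv\sum_{\alpha,\,n\ne0}C^\alpha_{-n}P^\alpha_n,\qquad
s\equiv\sum_{\alpha,\,n\ne0}nB^\alpha_nY^\alpha_{-n}.
\]
So $S$ is congruent to
\[
S_0=\sum_\alpha\sum_{n>0}n\bigl(C^\alpha_{-n}B^\alpha_n
+B^\alpha_{-n}C^\alpha_n+Y^\alpha_{-n}P^\alpha_n
-P^\alpha_{-n}Y^\alpha_n\bigr);
\]
the bosonic and fermionic reordering constants cancel for each $n$.

The four terms in parentheses, the last taken with its sign, are commuting
number operators. Hence $S_0$ is diagonalizable, with finitely many
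eigenvalues in each shifted weight. If $p\ne0$, every monomial in
$\CC_U^{p,q}$ contains a ghost of $\lf$, so these eigenvalues are positive.
As $S-S_0$ lowers a bounded grading, on each shifted weight space of
$\CC_U^{p,q}$ the operator $S$ is annihilated by a polynomial with nonzero
constant term. Since $S$ acts by zero on $\EE_U^{p,q}$, this space
vanishes.
\end{proof}

\begin{proposition}\label{prop:nonvanishing}
If $\g_v\not\subset\kk$ for generic $v\in W_0$, then
$\EE^{2,0}(W_0,W_1)\ne0$.
\end{proposition}

\begin{proof}
We construct a cocycle and then show that its class is nonzero.

For $v\in U$, the form $\langle\,,\rangle$ is nondegenerate on $\g_v$,
because $G_v^\circ$ is a torus. Let $\pi_v\colon\g\to\g_v$ be the
orthogonal projection. It is regular and equivariant in $v$. For large $m$,
\[
T_v=f(v)^m\,\pi_v\circ\pr_\lf
\]
is polynomial in $v\in W_0$. It is equivariant up to the character of
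$f^m$, whose differential we call $\lambda$. Consider the $\g$-valued odd
field $X=T_\gamma(\partial C)$, and put $a=\langle X,\partial X\rangle$.
These lie in the commutative vertex algebra generated by $\gamma$ and $C$.
There $D\gamma=-C\gamma$ and $D\partial C=-[C,\partial C]$, so
\[
DX=-[C,X]-\lambda(C)X,\qquad
Da=-2\lambda(C)a+\langle X,[\partial C,X]\rangle
+\langle X,\lambda(\partial C)X\rangle .
\]
The last term of $Da$ is zero because $X$ is odd and the form is
symmetric. The middle term is a multiple of
$\langle\partial C,[X,X]\rangle$, which is zero because each $T_v$ has
abelian image. Thus $Da=-2\lambda(C)a$.

We compensate for the character with fermions. Let $E$ be an irreducible
summand of $W_1$ with basis $\{w_s\}$, and let $k\geq0$. The vector
$\prod_{r=1}^k\prod_sb^{w_s}_{1/2-r}\vac$ is killed by $t\g[t]$, and $\g$
acts on it by $k\tr_E$. Using $c$ in place of $b$ gives $-k\tr_E$. By
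\eqref{eq:level}, a central cocharacter that acts trivially on $W_1$ acts
trivially on $W_0$, and so is killed by $\lambda$. Hence $\lambda$ is a
rational combination of the characters $\tr_E$. After replacing $m$ by a
multiple, a product of the above vectors gives a nonzero
$e\in\mathcal E(W_1)$ that is killed by $t\g[t]$ and has weight
$2\lambda$. Then $De=2\lambda(C)e$, and
\[
z=a\otimes e\in\CC^{2,0}
\]
is a cocycle.

Let $\NN'$ count the creation modes of $\beta$ and $B$. Then $2\NN'$ is
$\NN$ minus the ghost number minus the charge $\#\gamma-\#\beta$. So $D_+$
preserves $\NN'$ and $D_-$ lowers it by one. On $\ker\NN'$, which contains
$z$, the operator $D=D_+$ is the Chevalley--Eilenberg differential of
$t\g[t]$ with coefficients in
$\C[\gamma_0,\gamma_{-1},\dots]\otimes\mathcal E(W_1)$.

Choose $v\in U$ such that $\g_v\cap\g_c$ is a real form of $\g_v$. This is
possible after conjugation, as $G_v^\circ$ is a torus. Define $\ev$ on
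$\ker\NN'$ by setting $\gamma_0=v$ and $\gamma_{-n}=0$ for $n>0$, and by
restricting cochains to $t\g_v[t]$. The Lie algebra $t\g_v[t]$ is abelian,
fixes the constant jet $v$, and acts trivially on $\mathcal E(W_1)$ by
Lemma~\ref{lem:stab}. Hence $\ev\circ D=0$. On the other hand,
\[
\ev(z)=\langle T_v\partial C,T_v\partial^2C\rangle\big|_{\g_v}\otimes e .
\]
Take $\xi\in\g_v\cap\g_c$ outside $\kk$. Then
$\langle\pi_v\pr_\lf\xi,\xi\rangle=\langle\pr_\lf\xi,\pr_\lf\xi\rangle>0$,
so $\pi_v\pr_\lf\xi$ is a nonzero element of $\g_c$. It follows that
$\langle T_v\xi,T_v\xi\rangle\ne0$, and hence $\ev(z)\ne0$.

Thus $z$ is $D_+$-closed and not $D_+$-exact, so its orthogonal projection
$z_0$ to $\ker\square$ is nonzero. Since $\square=[D_+,D_+^\dagger]$
preserves $\NN'$, we have $\NN'z_0=0$. By \eqref{eq:kahler}, $z_0$ is
orthogonal to $\im D$.

Suppose that $z$ vanishes in $\EE^{2,0}$. Then $z=D_\lf y+D_\kk y'$ with
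$y\in\CC^{1,0}$, $D_\kk y=0$ and $y'\in\CC^{2,-1}$. Equivalently,
\[
z=D(y+y')-D_\lf y' .
\]
Every monomial of $D_\lf y'\in\CC^{3,-1}$ contains an antighost, so
$D_\lf y'$ is orthogonal to $z_0$. Then $z$ is orthogonal to its nonzero
projection $z_0$, a contradiction.
\end{proof}

\section{DS reductions in each degree}\label{sec:degrees}
We apply Section~\ref{sec:vanishing} with $K$ the identity component of
the kernel of $W_2$. Write $\CC$ and $\CC'$ for the complexes of
$(W_0,W_1)$ and $(W_0',W_1')$. The second pair also satisfies
\eqref{eq:level}.

\begin{proof}[Proof of Theorem~\ref{thm:bigraded}]
By Lemma~\ref{lem:stab}, the Lie algebra of a generic stabilizer of $W_0'$
acts trivially on $W_1'$, and in particular on $W_2$. It therefore lies in
$\kk$. Proposition~\ref{prop:vanishing} gives $\EE^{p,q}(W_0',W_1')=0$ for
$p\ne0$. The spectral sequence of $(\CC',D_\kk,D_\lf)$ collapses, and
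\begin{equation}\label{eq:collapse}
\HH^q_G(W_0',W_1')\cong\EE^{0,q}(W_0',W_1')
\end{equation}
compatibly with $\delta$, products and conformal vectors. For $\kk=0$ this
shows that $\HH_G(W_0',W_1')$ is concentrated in degree zero.

Put $F^q=H^q(\CC,D_\kk)$ and $F'^q=H^q(\CC',D_\kk)$. The space $F'^q$ is a
double complex for $D_\lf$ and $\delta$, finite-dimensional in each weight.
By \eqref{eq:collapse} and the vanishing that precedes it, its
$D_\lf$-cohomology lies in degree zero and equals $\HH^q_G(W_0',W_1')$.
Hence
\begin{equation}\label{eq:first}
H^p(F'^q,D_\lf+\delta)\cong H^p_\delta\bigl(\HH^q_G(W_0',W_1')\bigr).
\end{equation}

Since $\iota^\alpha=0$ for $u_\alpha\in\kk$, the map $\Phi$ of
Section~\ref{sec:proof} preserves the ghost number of $\kk$. So it commutes
with $D_\kk$ and induces a morphism $(F^q,D_\lf)\to(F'^q,D_\lf+\delta)$.
The contraction $\epsilon$ anticommutes with $D_\kk$, because $\kk$ acts
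trivially on $W_2$. Thus \eqref{eq:contract} gives
$F^q\cong H(F'^q,\delta)$. Filtering by the ghost number of $\lf$, as in
Step~3, we conclude that $\Phi$ induces
\begin{equation}\label{eq:second}
\EE^{p,q}(W_0,W_1)\cong H^p(F'^q,D_\lf+\delta).
\end{equation}
Equations \eqref{eq:first} and \eqref{eq:second} prove \eqref{eq:bigraded},
and \eqref{eq:faithful} is the case $\kk=0$, $q=0$. All the maps respect
products. The conformal vectors correspond by \eqref{eq:L}, since
$D_\kk\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Clearly (2) implies (3). If (1) fails, then
Proposition~\ref{prop:nonvanishing} and \eqref{eq:bigraded} show that (3)
fails.

Assume (1). By Proposition~\ref{prop:vanishing} and \eqref{eq:bigraded},
$H^p_\delta(\HH^q_G(W_0',W_1'))=0$ for all $p\ne0$ and all $q$. By
\eqref{eq:contract}, the $\delta$-cohomology of $\CC'$ is $\CC$, in degree
zero, and the induced differential is the BRST differential of $\CC$. So
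both spectral sequences of $(\CC',D,\delta)$ are concentrated on the line
$p=0$ at the second page, and they give
\[
H^0_\delta\bigl(\HH^q_G(W_0',W_1')\bigr)\cong H^q(\CC',D+\delta)
\cong\HH^q_G(W_0,W_1).
\]
The case $q=0$ is \eqref{eq:ADS}. These isomorphisms are multiplicative and
involve no choices, so they commute with automorphisms of the data. They
preserve conformal vectors because $L_{\rm add}=\delta\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vanishing}]
Apply Propositions~\ref{prop:vanishing} and~\ref{prop:nonvanishing} with
$K$ trivial, in which case $\EE^{p,0}=\HH^p_G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:so}]
We use the following result of \cite[Section 6]{ADS1}, recalled in
\cite[(4.3)]{ADS2}. In the stated range, the $O_n/SO_n$-invariant part of
$\V_{SO_n}(V^{\oplus M},V^{\oplus N})$ is isomorphic to
$L_n(\osp_{2N|2M})$ as a conformal vertex superalgebra, with the flavor
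currents as affine generators. Since $M>n$, the generic stabilizer is
trivial. By Corollary~\ref{cor:vanishing}, this invariant part is all of
$\HH_{O_n}(V^{\oplus M},V^{\oplus N})$. An element of rank $r$ reduces the
flavor space from dimension $(2M|2N)$ to $(2M-2r|2N-2r)$, so the
isomorphism follows from Theorem~\ref{thm:main} for $G=O_n$.

Let $r=N$, so that the remaining matter is $W_0=V^{\oplus(n-2)}$ and
$W_1=0$. The Gram determinant $f$ is $O_n$-invariant, and the stabilizer in
$SO_n$ of a point with $f\ne0$ is isomorphic to $SO_2$. In the proof of
Proposition~\ref{prop:nonvanishing} we may take this $f$, the trivial group
$K$, and $e=\vac$. The cocycle $z$ is then $O_n$-invariant, so
$\HH^2_{O_n}(W_0,0)\ne0$. The weight-one part of the complex has ghost
number zero, because $\g^{O_n}=0$. It therefore cannot generate the
cohomology.
\end{proof}

\end{document}
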